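\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kk}{\bK_{\bH^{(k)}}}
\newcommand{\Tk}{T_{\bH^{(k)}}}

\begin{document}

\title[Discrete singular integrals: a short proof]{A short proof of the sharp $\ell^p$ inequalities for discrete singular integrals on $\Z^d$}
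\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short analytic proof of the theorem of Ba\~nuelos, Kim and Kwa\'snicki on the $\ell^p$-norms of discrete Hilbert and Riesz transforms. The sharp upper bounds all follow from one inequality for a Jacobian, which is proved by differentiating a bounded convex function of one variable twice. The discrete Hilbert transform is represented exactly by the same Jacobian, multiplied by the factor $\coth t-1/t\in[0,1]$. Doob $h$-processes, martingale inequalities and the factorization through a probability kernel are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Results}

Sharp bounds for Riesz transforms are often obtained in two steps. The operator is written as the conditional expectation of a stochastic integral, following Gundy and Varopoulos \cite{GV}, and the inequality of Ba\~nuelos and Wang \cite{BW} for orthogonal martingales is then applied. Ba\~nuelos and Kwa\'snicki \cite{BK} carried this method to $\Z$, and Ba\~nuelos, Kim and Kwa\'snicki \cite{BKK} carried it to $\Z^d$. Our purpose is to prove the main theorem of \cite{BKK}, which contains that of \cite{BK}, by a shorter and more elementary argument.

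Throughout, $1<p<\infty$ and
\[
 q=\frac{p}{p-1},\qquad p^*=\max\{p,q\},\qquad \gamma_p=\cot\frac{\pi}{2p^*}.
\]
The Riesz transform $R^{(k)}$, $1\le k\le d$, is the principal value convolution on $\R^d$ with
\[
 K^{(k)}(z)=c_d\frac{z_k}{|z|^{d+1}},\qquad c_d=\Gamma(\tfrac{d+1}2)\,\pi^{-\frac{d+1}2}.
\]
For $d=1$ it is the Hilbert transform $H$. All kernels are given the value $0$ at the origin. Pichorides \cite{Pic}, for $d=1$, and Iwaniec and Martin \cite{IM}, for $d\ge2$, proved that
\begin{equation}\label{classical}
 \|R^{(k)}\|_{L^p\to L^p}=\gamma_p .
\end{equation}
As in \cite{BKK}, we take \eqref{classical} as known. It is the only result beyond textbook facts that we quote, and it plays no part in the sharp upper bounds on the lattice.

\subsection{The discrete Hilbert transform on $\Z$}
Let $H_{\dis}$ be the convolution on $\Z$ with $1/(\pi n)$. Its boundedness on $\ell^p$ goes back to M.~Riesz \cite{Riesz} and Titchmarsh \cite{Tit}, and its norm was found in \cite{BK}. The proof there passes through the kernel
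\begin{equation}\label{K1}
 \bK_{\bH}(z)=\frac1{\pi z}\left(1+\mathbf 1_{\{|z|\ge1\}}\int_0^\infty\frac{2t^3}{(t^2+\pi^2z^2)\sinh^2t}\,dt\right).
\end{equation}
Convolution with $\bK_{\bH}$ on $\Z$ is the \emph{probabilistic discrete Hilbert transform} $T_{\bH}$. The principal value convolution with $\bK_{\bH}$ on $\R$ is denoted by $T$. In \cite{BK} martingales give the bound for $T_{\bH}$, and a separate argument shows that $H_{\dis}$ is $T_{\bH}$ followed by convolution with a probability kernel. A second proof of this factorization, using the digamma function and P\'olya's criterion, is in \cite[Section 8]{BKK}. Recently Wu \cite[Section 7]{Wu} obtained the norm of $H_{\dis}$ in another way, through traces of finite matrices.

\subsection{The discrete Riesz transforms on $\Z^d$}
Three lattice versions of $R^{(k)}$ are considered in \cite{BKK}. The first, $R^{(k)}_{\dis}$, comes from Calder\'on and Zygmund \cite{CZ} and is the convolution on $\Z^d$ with $K^{(k)}$.

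For the second, let $x,z\in\R^d$, $y>0$, and put
\[
 P_z(x,y)=\frac{c_d\,y}{(|x-z|^2+y^2)^{\frac{d+1}2}},\qquad h=\sum_{n\in\Z^d}P_n .
\]
With $\partial_k=\partial/\partial x_k$, define
\begin{equation}\label{Kd}
 \Kk(z)=-4\int_0^\infty\!\!\int_{\R^d}\frac1h\,\partial_kP_0\;\partial_y(yP_z)\,dx\,dy,\qquad |z|\ge1,
\end{equation}
and $\Kk(z)=K^{(k)}(z)$ for $|z|<1$. Convolution with $\Kk$ on $\Z^d$ is the \emph{probabilistic discrete Riesz transform} $\Tk$. For $d\ge2$, the principal value convolution with $\Kk$ on $\R^d$ is denoted by $T^{(k)}$.

The third comes from a method of rotations. For $a\in\R^{d-1}$ and $b\in[0,1]^{d-1}$, the discrete lines $\{(j,\lfloor ja+b\rfloor+l):j\in\Z\}$, $l\in\Z^{d-1}$, partition $\Z^d$; the integer part is taken in each coordinate. Let $\cH_{a,b}$ act on each line as $H_{\dis}$ in the variable $j$, and set
\begin{equation}\label{rot}
 \cR^{(1)}f(n)=\pi c_d\int_{[0,1]^{d-1}}\int_{\R^{d-1}}\frac{\cH_{a,b}f(n)}{(1+|a|^2)^{\frac{d+1}2}}\,da\,db .
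\end{equation}
Exchanging the first and the $k$th coordinates defines $\cR^{(k)}$.

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.2]{BKK}}]\label{main}
Let $1<p<\infty$ and $1\le k\le d$. Below, $C_d$ depends only on $d$.
\begin{itemize}
\item[(i)] For $d\ge2$,
\begin{gather*}
 \|\Tk\|_{\ell^p\to\ell^p}=\|\cR^{(k)}\|_{\ell^p\to\ell^p}=\|R^{(k)}\|_{L^p\to L^p}=\gamma_p,\\
 \gamma_p\le\|R^{(k)}_{\dis}\|_{\ell^p\to\ell^p}\le\gamma_p+C_d .
\end{gather*}
\item[(ii)] The kernels of $T$ and $T^{(k)}$ satisfy H\"ormander's condition, and
\[
 \gamma_p\le\|T\|_{L^p\to L^p}\le\gamma_p+\kappa,\qquad
 \gamma_p\le\|T^{(k)}\|_{L^p\to L^p}\le\gamma_p+C_d,
\]
where
\[
 \kappa=\frac2\pi\int_0^\infty\frac{t\log(1+t^2/\pi^2)}{\sinh^2t}\,dt\approx0.09956 .
\]
\item[(iii)] For $d=1$ one has $R^{(1)}=H$, $R^{(1)}_{\dis}=\cR^{(1)}=H_{\dis}$ and $T_{\bH^{(1)}}=T_{\bH}$, and each of these operators has norm $\gamma_p$.
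\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{BKK} the constant $\kappa=0.099564\ldots$ is printed in the rounded form $0.09956$. The inequality established there \cite[Theorem 9.5]{BKK} has the exact constant $\kappa$, and that is the inequality proved here.
\end{remark}

\subsection{A Jacobian inequality and an exact representation}
For $n\in\Z^d$ and finitely supported $f:\Z^d\to\R$, let
\[
 u_n=\frac{P_n}h,\qquad u_f=\sum_nf(n)u_n .
\]
This is the $h$-harmonic extension of \cite{BK,BKK}. For fixed $k$, write
\[
 \{u,v\}=\partial_ku\,\partial_yv-\partial_yu\,\partial_kv .
\]
Our proof rests on two statements.

\begin{theorem}\label{jac}
For $d\ge1$ and finitely supported $f,g:\Z^d\to\R$,
\begin{equation}\label{jacineq}
 \int_0^\infty\!\!\int_{\R^d}2yh\,|\{u_f,u_g\}|\,dx\,dy\le\gamma_p\|f\|_{\ell^p}\|g\|_{\ell^q}.
\end{equation}
\end{theorem}

\begin{theorem}\label{exact}
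Let $\Lambda(t)=\coth t-1/t$. Then $0\le\Lambda\le1$ on $(0,\infty)$, and for finitely supported $f,g:\Z\to\R$,
\[
 \sum_nH_{\dis}f(n)\,g(n)=\int_0^\infty\!\!\int_{\R}\Lambda(2\pi y)\,2yh\,\{u_f,u_g\}\,dx\,dy .
\]
\end{theorem}

Without the absolute value, the left side of \eqref{jacineq} is the bilinear form of $\Tk$. So Theorem~\ref{jac} bounds $\Tk$ and $H_{\dis}$ at the same time.

Theorem~\ref{exact} appears to be new. In the language of \cite{BKK}, it says that $H_{\dis}$ is itself the projection of an orthogonal martingale transform, with a matrix that depends on the height. It replaces the factorization through a probability kernel, and it comes from the same computation that identifies the kernel \eqref{K1}.

Theorem~\ref{jac} can be deduced from the probabilistic results of \cite[Section 5]{BKK}, so our contribution here is the direct proof. That proof belongs to the dual Bellman function method of Nazarov, Treil and Volberg; see \cite{NV}. The closest work is that of Ba\~nuelos and Os\k{e}kowski \cite{BO}, who bound the Riesz transforms on $\R^d$ using a convex function whose Hessian determinant is bounded below. They define their function piecewise, through an implicitly given angle, and verify its properties by differentiation. We get a function of this kind as a partial Legendre transform of the function of Pichorides, and one use of the sub-mean value inequality replaces the verification. The partial Legendre transform is the classical link between the Laplace and Monge--Amp\`ere equations in the plane, and Legendre transforms of Bellman functions were used for another problem in \cite{INV}.

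\section{Organization of the paper}
\begin{itemize}
\item Section~\ref{prelim} estimates $\Kk-K^{(k)}$ by scaling and recalls, with proof, the inequality of Pichorides.
\item Section~\ref{bellman} proves Theorem~\ref{jac}.
\item Section~\ref{compare} proves one comparison result, which supplies every lower bound and every additive constant in Theorem~\ref{main}.
\item Section~\ref{riesz} finds the norm of $\Tk$.
\item Section~\ref{hilbert} proves Theorem~\ref{exact} and part (iii) of Theorem~\ref{main}.
\item Section~\ref{cont} proves part (ii).
\item Section~\ref{rotations} treats $\cR^{(k)}$ and completes part (i).
\end{itemize}

\section{Notation}
We fix $k$ and abbreviate $K=K^{(k)}$ and $R=R^{(k)}$. The symbol $\iint$ means integration over $\R^d\times(0,\infty)$, where $\Delta$ is the Laplacian in all $d+1$ variables and $r=(|x|^2+y^2)^{1/2}$. Constants $C_d$ may change from line to line.

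Test functions are real. The norms on complex functions are the same, as one sees by applying the real inequality to $\operatorname{Re}(e^{i\theta}f)$ and averaging its $p$th power over $\theta$. Our lattice kernels are $O(|n|^{-d})$ and so lie in $\ell^q$. By Fatou's lemma it is therefore enough to bound the operators on finitely supported sequences.

\section{Preliminaries}\label{prelim}

\subsection{The periodic Poisson kernel}
Differentiation gives $|\partial^\alpha P_z|\le C_{d,\alpha}\,y^{-|\alpha|}P_z$ for every multi-index $\alpha$, and
\begin{equation}\label{grad}
 |\partial_kP_0|\le(d+1)\frac{P_0}r,\qquad|\partial_y(yP_z)|\le(d+1)P_z .
\end{equation}
The function $h$ is positive and harmonic, and it is even and $\Z^d$-periodic in $x$. Hence on each slab $0<y_0\le y\le y_1$ the functions $h$, $1/h$ and their derivatives are bounded, while $P_n$, $u_n$ and their derivatives are $O((1+|x-n|)^{-d-1})$. This justifies the termwise differentiations, differentiations under $\int dx$ and integrations by parts in $x$ made below.

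\begin{lemma}\label{hbound}
We have $|1/h-1|\le C_d\min\{1,r\}/y\le C_d\,r^{1/2}/y$.
\end{lemma}

\begin{proof}
For $y\le1$, the term of the lattice point nearest to $x$ gives $1/h\le C_d/y$. For $y\ge1$, the Fourier series $h=\sum_ne^{-2\pi|n|y}e^{2\pi in\cdot x}$ gives $|h-1|\le C_de^{-2\pi y}$, and so the positive periodic function $h$ is bounded below there. Thus $|1/h-1|\le C_d/y$ everywhere. If $r\le1$, then also $1/h\le1/P_0\le r/(c_dy)$ and $1\le r/y$.
\end{proof}

The next lemma is the only estimate of the kernel \eqref{Kd} that we need.

\begin{lemma}\label{kernel}
The integral \eqref{Kd} converges absolutely, $\Kk$ is odd, and
\[
 |\Kk(z)-K(z)|\le C_d|z|^{-d-\frac12},\qquad|z|\ge1 .
\]
In particular, $\Kk-K$ belongs to both $\ell^1(\Z^d)$ and $L^1(\R^d)$.
\end{lemma}

\begin{proof}
For $0\le\sigma<1$ and $z\ne0$, rotation and dilation give
\begin{equation}\label{scaling}
 \iint r^{-d-1-\sigma}P_z=C_{d,\sigma}|z|^{-d-\sigma}.
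\end{equation}
The constant is finite. Indeed, the integrand is $O(r^{-d-\sigma})$ near the origin, where $P_z=O(y)$, it is $O(|(x-z,y)|^{-d})$ near $(z,0)$, and it is $O(r^{-2d-1})$ at infinity. By \eqref{grad} and Lemma~\ref{hbound}, the function $U=\partial_kP_0\,\partial_y(yP_z)$ satisfies
\[
 |U|\le C_d\,r^{-d-1}P_z,\qquad|(1/h-1)U|\le C_d\,r^{-d-\frac32}P_z .
\]
In view of \eqref{scaling}, this proves absolute convergence, and the estimate follows once we show that $-4\iint U=K(z)$.

Put $\varphi(t)=\partial_kP_0(z,t)=-(d+1)c_dz_k\,t(|z|^2+t^2)^{-\frac{d+3}2}$. By the semigroup property, $\int\partial_kP_0(x,y)P_z(x,y')\,dx=\varphi(y+y')$. Hence
\[
 -4\iint U=-4\int_0^\infty\bigl(\varphi(2y)+y\varphi'(2y)\bigr)dy=-\int_0^\infty\varphi(t)\,dt=K(z).
\]
Oddness follows from the substitution $x\mapsto-x$ in \eqref{Kd}.
\end{proof}

\subsection{The function of Pichorides}
Let $1<p\le2$ and $\alpha=\pi/(2p)$, so that $\gamma_p=\tan\alpha$. Put
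\[
 S(u,s)=\beta\operatorname{Re}\,(|u|+is)^p,\qquad\beta=\frac{\sin^{p-1}\alpha}{\cos\alpha}.
\]

\begin{lemma}[Pichorides \cite{Pic}]\label{pich}
The function $S$ is subharmonic on $\R^2$, and $S(u,s)\le\gamma_p^p|u|^p-|s|^p$.
\end{lemma}

\begin{proof}
The function $S$ is continuous, even in each variable, and harmonic where $u\ne0$. If $u+is=\rho e^{i\theta}$ with $0<\theta<\pi$, then $S=\beta\rho^p\max\{\cos p\theta,\cos p(\pi-\theta)\}$, because
\[
 \cos p\theta-\cos p(\pi-\theta)=2\sin\tfrac{p\pi}2\,\sin p(\tfrac\pi2-\theta).
\]
So $S$ is subharmonic away from the origin. Its means over circles about the origin are positive multiples of $\sin\frac{p\pi}2\ge0$, while $S(0,0)=0$. Thus $S$ is subharmonic everywhere.

By homogeneity and continuity, the inequality says that
\[
 F(\theta)=\frac{\sin^p\theta+\beta\cos p\theta}{\cos^p\theta}\le\tan^p\alpha=F(\alpha),\qquad0<\theta<\frac\pi2 .
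\]
We have
\[
 F'(\theta)=\frac{p\sin^{p-1}\theta}{\cos^{p+1}\theta}\left(1-\beta\,\frac{\sin((p-1)\theta)}{\sin^{p-1}\theta}\right).
\]
The last quotient equals $1/\beta$ at $\theta=\alpha$. It is nondecreasing, since its logarithmic derivative is $(p-1)(\cot((p-1)\theta)-\cot\theta)\ge0$. Hence $F$ is largest at $\alpha$.
\end{proof}

\section{The Jacobian inequality}\label{bellman}

\subsection{A Bellman function}
For $1<p\le2$ define
\[
 B(u,v)=\max_{s\in\R}\Bigl\{sv+\frac1pS(u,s)\Bigr\}.
\]
By Lemma~\ref{pich}, the expression in braces tends to $-\infty$ as $|s|\to\infty$, locally uniformly in $(u,v)$. So the maximum is attained and $B$ is continuous. Clearly $B(-u,-v)=B(u,v)$. The choice $s=0$, and Lemma~\ref{pich} with Young's inequality, give
\begin{equation}\label{size}
 0\le B(u,v)\le\frac{\gamma_p^p|u|^p}p+\frac{|v|^q}q .
\end{equation}
Let $\chi_\eps$ be a smooth even probability density supported in the disc of radius $\eps$, and put $B_\eps=B*\chi_\eps-(B*\chi_\eps)(0)$. Then $B_\eps$ is smooth and even, $B_\eps(0)=0$, and $B_\eps\to B$ pointwise as $\eps\to0$.

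\begin{lemma}\label{hess}
For all $w,a,b\in\R^2$,
\[
 D^2B_\eps(w)[a,a]+D^2B_\eps(w)[b,b]\ge2|\det(a,b)| .
\]
In particular, $B_\eps$ is convex and nonnegative.
\end{lemma}

\begin{proof}
Let $s$ attain the maximum at $w=(u,v)$, and set
\[
 (u_\theta,v_\theta)=w+a\cos\theta+b\sin\theta,\qquad s_\theta=s+a_1\sin\theta-b_1\cos\theta .
\]
The point $u_\theta+is_\theta=u+is+(a_1-ib_1)e^{i\theta}$ runs over a circle, so the mean of $S(u_\theta,s_\theta)$ over $\theta$ is at least $S(u,s)$. The mean of $s_\theta v_\theta$ is $sv+\frac12\det(a,b)$. Since $B(u_\theta,v_\theta)\ge s_\theta v_\theta+\frac1pS(u_\theta,s_\theta)$, we get
\[
 \frac1{2\pi}\int_0^{2\pi}B(w+a\cos\theta+b\sin\theta)\,d\theta\ge B(w)+\frac12\det(a,b).
\]
This holds for all $w$, so it also holds for $B_\eps$. Replace $(a,b)$ by $(\delta a,\pm\delta b)$ and compare the terms of order $\delta^2$ as $\delta\to0$ to obtain the stated inequality. The case $b=0$ gives convexity, and an even convex function is smallest at the origin.
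\end{proof}

\subsection{Proof of Theorem~\ref{jac}}
The statement is symmetric under the exchange of $(f,p)$ and $(g,q)$, so assume $p\le2$. By homogeneity, assume also that $\gamma_p\|f\|_{\ell^p}=\|g\|_{\ell^q}=1$. Put $w=(u_f,u_g)$ and
\[
 \Phi(y)=\int_{\R^d}h\,B_\eps(w)\,dx .
\]
The weights $u_n$ are positive and sum to $1$, so Jensen's inequality gives $hB_\eps(w)\le\sum_nP_nB_\eps(f(n),g(n))$. Therefore
\[
 0\le\Phi(y)\le M_\eps:=\sum_nB_\eps(f(n),g(n)),
\]
where the sum has finitely many nonzero terms.

Since $h$ and $hw$ are harmonic, $h\Delta w+2\nabla h\cdot\nabla w=0$. The chain rule and Lemma~\ref{hess} give, with $\partial_{d+1}=\partial_y$,
\[
 \Delta\bigl(hB_\eps(w)\bigr)=h\sum_{j=1}^{d+1}D^2B_\eps(w)[\partial_jw,\partial_jw]\ge2h\,|\det(\partial_kw,\partial_yw)| .
\]
The $x$-derivatives on the left integrate to zero over $\R^d$, and so
\[
 \Phi''(y)\ge\int_{\R^d}2h\,|\{u_f,u_g\}|\,dx .
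\]
Thus $\Phi$ is convex and bounded on $(0,\infty)$, which forces $\Phi'\le0$. For $0<y_0<y_1$ it follows that
\[
 \int_{y_0}^{y_1}(y-y_0)\Phi''(y)\,dy=\Phi(y_0)-\Phi(y_1)+(y_1-y_0)\Phi'(y_1)\le M_\eps .
\]
Let $y_0\to0$ and $y_1\to\infty$. By monotone convergence, the left side of \eqref{jacineq} is at most $M_\eps$. Finally, \eqref{size} gives $\lim_{\eps\to0}M_\eps\le\frac1p+\frac1q=1$. \qed

\section{Discrete Calder\'on--Zygmund operators}\label{compare}

The next proposition combines the step functions of Riesz \cite{Riesz} with the dilation argument found in \cite{Tit,Laeng} and \cite[Section 6]{BKK}.

\begin{proposition}\label{comp}
\textup{(a)} If $J\in L^1(\R^d)$ is odd, then the norm of $F\mapsto RF+J*F$ on $L^p$ lies between $\gamma_p$ and $\gamma_p+\|J\|_{L^1}$.

\textup{(b)} If $L:\Z^d\to\R$ is odd and $L-K\in\ell^1(\Z^d)$, then the norm of convolution with $L$ on $\ell^p$ lies between $\gamma_p$ and $\gamma_p+\|L-K\|_{\ell^1}+C_d$.
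\end{proposition}

\begin{proof}
Write $\tau_zF=F(\cdot-z)$. We use \eqref{classical} and the fact that a norm bound passes to strong limits.

(a) The upper bound is Young's inequality. Conjugating by a dilation preserves the norm and turns the operator into $R+\int J(z)\tau_{\eps z}\,dz$. As $\eps\to0$ this tends strongly to $R$, because $\int J=0$.

(b) Let $Q=[-\frac12,\frac12)^d$ and $\widetilde K(n)=\int_{n+Q}R\mathbf 1_Q$. Since $R$ is a translation invariant, skew-adjoint contraction of $L^2$, the sequence $\widetilde K$ is odd and $|\widetilde K|\le1$. For $|n|\ge2\sqrt d$, the number $\widetilde K(n)$ is the mean of $K(n+x-x')$ over $x,x'\in Q$, so $|\widetilde K(n)-K(n)|\le C_d|n|^{-d-1}$. Hence $e=L-\widetilde K$ is odd and $\|e\|_{\ell^1}\le\|L-K\|_{\ell^1}+C_d$.

Let $E_\eps$ replace a function by its means over the cubes $\eps(n+Q)$. It is a contractive projection of $L^p$ and tends strongly to the identity as $\eps\to0$. Identify its range with $\ell^p$; this changes all norms by the same factor. Since $R$ commutes with dilations, the operator
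\[
 E_\eps RE_\eps+\sum_ne(n)\,\tau_{\eps n}E_\eps
\]
is $E_\eps$ followed by convolution with $\widetilde K+e=L$. Its norm is therefore the norm to be estimated. That norm is at most $\gamma_p+\|e\|_{\ell^1}$. It is at least $\gamma_p$, because $\sum_ne(n)=0$ and so the operator tends strongly to $R$.
\end{proof}

Taking $L=K$ gives the following.

\begin{corollary}\label{corCZ}
For $d\ge1$, $\gamma_p\le\|R^{(k)}_{\dis}\|_{\ell^p\to\ell^p}\le\gamma_p+C_d$.
\end{corollary}

\section{Probabilistic discrete Riesz transforms and their norms}\label{riesz}

An integration by parts, as in \cite[Theorem 7.2]{BKK}, connects \eqref{Kd} with the Jacobian.

\begin{lemma}\label{parts}
For $d\ge1$ and $n\in\Z^d$, $\ \Kk(n)=\iint2yh\,\{u_0,u_n\}$.
\end{lemma}

\begin{proof}
Both sides vanish for $n=0$, so let $n\ne0$. The integral converges absolutely by Theorem~\ref{jac}. From $P_m=hu_m$ and the product rule,
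\[
 h\{u_0,u_n\}=\{P_0,u_n\}-\{P_n,u_0\}-\frac1h\{P_0,P_n\}.
\]
Multiply by $y$ and use $y\{P_m,u_l\}=\{P_m,yu_l\}-u_l\,\partial_kP_m$. This gives
\[
 yh\{u_0,u_n\}=V_{0,n}-V_{n,0},\qquad V_{m,l}=\{P_m,yu_l\}-\frac1h\,\partial_kP_m\,\partial_y(yP_l).
\]
The reflection $x\mapsto n-x$ preserves $h$, exchanges $P_0$ and $P_n$, and reverses the sign of $\partial_k$. Hence $\int V_{n,0}\,dx=-\int V_{0,n}\,dx$. An integration by parts in $x_k$ shows that $\int\{P_0,yu_n\}\,dx=G'(y)$, where $G(y)=\int yu_n\,\partial_kP_0\,dx$. Thus
\[
 \int_{\R^d}2yh\{u_0,u_n\}\,dx=4G'(y)-4\int_{\R^d}\frac1h\,\partial_kP_0\,\partial_y(yP_n)\,dx,
\]
and it remains to check that $G$ vanishes at $0$ and at $\infty$. By \eqref{grad}, $|G(y)|\le(d+1)\int P_0P_n/h\,dx$. This tends to $0$ as $y\to\infty$, since then $P_n/h\to0$ uniformly in $x$. It tends to $0$ as $y\to0$, since $P_0P_n/h\le\min\{P_0,P_n\}\le C_d\,y(1+|x|)^{-d-1}$.
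\end{proof}

\begin{corollary}\label{corT}
For $d\ge1$, $\|\Tk\|_{\ell^p\to\ell^p}=\gamma_p$.
\end{corollary}

\begin{proof}
By Lemma~\ref{parts} and periodicity, $\iint2yh\{u_m,u_n\}=\Kk(n-m)$. So $\sum_n\Tk f(n)g(n)=\iint2yh\{u_f,u_g\}$, and Theorem~\ref{jac} gives the upper bound. Lemma~\ref{kernel} and Proposition~\ref{comp}(b) give the lower bound.
\end{proof}

\section{An exact representation of the discrete Hilbert transform}\label{hilbert}

In this section $d=1$, $\theta=2\pi x$, $t=2\pi y$, and primes denote derivatives in $t$. Summing the Fourier series of $h$ gives
\begin{equation}\label{h1}
 \frac1h=\frac{\cosh t-\cos\theta}{\sinh t}.
\end{equation}
Define
\[
 \cD\psi=-\psi''+\frac{2\psi}{\sinh^2t},\qquad\psi_n(t)=\frac{t^2}{\pi n\,(t^2+\pi^2n^2)}\quad(n\ne0).
\]

\begin{lemma}\label{slice}
For $n\ne0$ and $y>0$, $\ \int_\R h\{u_0,u_n\}\,dx=2\pi^2\,\cD\psi_n(t)$.
\end{lemma}

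\begin{proof}
Let $0<\xi<1$, $\eta=1-\xi$ and $s=\eta-\xi$, and put $W=\sum_ne^{2\pi in\xi}u_n$. Since $u_m(x,y)=u_0(x-m,y)$, expanding the double sum gives
\begin{equation}\label{unfold}
 \int_0^1h\{W,\overline W\}\,dx=\sum_ne^{-2\pi in\xi}\int_\R h\{u_0,u_n\}\,dx,
\end{equation}
and the series converges absolutely. We compute the left side.

By Poisson summation, $hW=\sum_{j\in\Z}e^{-|j+\xi|t}e^{i(j+\xi)\theta}$. After multiplication by \eqref{h1}, the coefficient of $e^{i(j+\xi)\theta}$ is
\[
 \frac{2e^{-|j+\xi|t}\cosh t-e^{-|j+1+\xi|t}-e^{-|j-1+\xi|t}}{2\sinh t},
\]
which vanishes unless $j=0$ or $j=-1$. What remains is
\[
 W=ae^{i\xi\theta}+be^{-i\eta\theta},\qquad a=\frac{\sinh\eta t}{\sinh t},\quad b=\frac{\sinh\xi t}{\sinh t}.
\]
The addition formula gives $\cosh\eta t=b+a\cosh t$ and $\cosh\xi t=a+b\cosh t$, and hence
\[
 a'\sinh t=\eta b-\xi a\cosh t,\qquad b'\sinh t=\xi a-\eta b\cosh t .
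\]
Using these relations and then \eqref{h1}, we find
\[
 \{W,\overline W\}=8\pi^2i\bigl(\xi aa'-\eta bb'+(\xi ab'-\eta ba')\cos\theta\bigr)=-\frac{8\pi^2i}h\,(\xi^2a^2-\eta^2b^2).
\]
Moreover, since $2\eta=1+s$ and $2\xi=1-s$,
\[
 4(\xi^2a^2-\eta^2b^2)=\frac{(1+s^2)\sinh t\sinh st-2s\cosh t\cosh st+2s}{\sinh^2t}=\cD\Bigl(s-\frac{\sinh st}{\sinh t}\Bigr).
\]
The last step uses $(1/\sinh t)''=1/\sinh t+2/\sinh^3t$. So the left side of \eqref{unfold} equals $-2\pi^2i\,\cD(s-\sinh st/\sinh t)$. The lemma follows on taking Fourier coefficients in $\xi$, because $s=1-2\xi$ and
\[
 \int_0^1\Bigl(s-\frac{\sinh st}{\sinh t}\Bigr)e^{2\pi in\xi}\,d\xi=\frac i{\pi n}-\frac{i\pi n}{t^2+\pi^2n^2}=i\psi_n(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The inequalities $\tanh t\le t$ and $t(\coth t-1)=2t/(e^{2t}-1)\le1$ show that $0\le\Lambda\le1$. Let $\omega$ be either of the weights
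\[
 \omega(t)=t,\qquad\omega(t)=t\Lambda(t)=t\coth t-1 .
\]
We have $\omega\,\cD\psi_n-\psi_n\,\cD\omega=(\omega'\psi_n-\omega\psi_n')'$. The expression in parentheses tends to $0$ as $t\to0$. It tends to $1/(\pi n)$ as $t\to\infty$, since $\omega'\to1$ and $\psi_n'=O(t^{-3})$. By Lemma~\ref{slice}, for $n\ne0$,
\begin{equation}\label{weight}
 \iint\frac{\omega(2\pi y)}\pi\,h\{u_0,u_n\}=\int_0^\infty\omega\,\cD\psi_n\,dt=\frac1{\pi n}+\int_0^\infty\psi_n\,\cD\omega\,dt .
\end{equation}
The double integral converges absolutely by Theorem~\ref{jac}, and it vanishes for $n=0$.

For $\omega=t\coth t-1$ we have $\omega''=2\omega/\sinh^2t$, that is, $\cD\omega=0$. So \eqref{weight} equals $1/(\pi n)$, and the theorem follows by periodicity and bilinearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
The identities $R^{(1)}=H$ and $R^{(1)}_{\dis}=\cR^{(1)}=H_{\dis}$ hold by definition, as $c_1=1/\pi$. Take $\omega=t$ in \eqref{weight}. The left side is $\bK_{\bH^{(1)}}(n)$ by Lemma~\ref{parts}. The right side is $\bK_{\bH}(n)$, because $\cD\omega=2t/\sinh^2t$. Thus $T_{\bH^{(1)}}=T_{\bH}$, and this operator has norm $\gamma_p$ by Corollary~\ref{corT}. Theorems~\ref{jac} and~\ref{exact} give $\|H_{\dis}\|_{\ell^p\to\ell^p}\le\gamma_p$, and Corollary~\ref{corCZ} gives equality.
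\end{proof}

\section{Probabilistic continuous Hilbert and Riesz transforms}\label{cont}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
The kernels of $T$ and $T^{(k)}$ have the form $K+J$ with $J$ odd and integrable. For $T^{(k)}$, Lemma~\ref{kernel} gives $\|J\|_{L^1}\le C_d$. For $T$, formula \eqref{K1} gives $\|J\|_{L^1}=\kappa$, because
\[
 \int_1^\infty\frac{dz}{z(t^2+\pi^2z^2)}=\frac{\log(1+t^2/\pi^2)}{2t^2}.
\]
The norm bounds now follow from Proposition~\ref{comp}(a). Since $|\nabla K(x)|\le C_d|x|^{-d-1}$, we also have
\[
 \sup_{z\ne0}\int_{|x|\ge2|z|}\bigl|(K+J)(x-z)-(K+J)(x)\bigr|\,dx\le C_d+2\|J\|_{L^1},
\]
which is H\"ormander's condition.
\end{proof}

\section{The method of rotations}\label{rotations}

This last step follows \cite[Section 10]{BKK}, with Proposition~\ref{comp} supplying the lower bound.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
By \eqref{classical} and Corollaries~\ref{corCZ} and~\ref{corT}, only $\cR^{(k)}$ remains, and we may take $k=1$. The weight $\pi c_d(1+|a|^2)^{-(d+1)/2}$ is a probability density on $\R^{d-1}$. Each $\cH_{a,b}$ has norm $\gamma_p$ by part (iii). So Minkowski's inequality applied to \eqref{rot} gives $\|\cR^{(1)}\|_{\ell^p\to\ell^p}\le\gamma_p$.

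To find the kernel, let $n=(n_1,\tilde n)$ with $n_1\ne0$. The points $m$ and $m+n$ lie on the same discrete line exactly when
\[
 v:=n_1a+b'-\tilde n\in[0,1)^{d-1},
\]
where $b'$ is the fractional part of $m_1a+b$. For fixed $a$, the map $b\mapsto b'$ preserves Lebesgue measure on the unit cube. Changing variables from $(a,b)$ to $(v,b')$ in \eqref{rot} shows that $\cR^{(1)}$ is the convolution with
\[
 L(n)=\int_{[0,1]^{d-1}}\int_{[0,1]^{d-1}}K(n_1,\tilde n+v-b')\,dv\,db' ,
\]
where $L(n)=K(n)=0$ if $n_1=0$. This kernel is odd, and $L(n)-K(n)=O(|n|^{-d-1})$ by the mean value theorem. Proposition~\ref{comp}(b) gives $\|\cR^{(1)}\|_{\ell^p\to\ell^p}\ge\gamma_p$.
\end{proof}

\end{document}
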